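\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\Ss}{\mathcal S}
\newcommand{\bp}{\mathbf p}
\newcommand{\tp}{\tilde{\mathbf p}}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}

\begin{document}
\title{Information loss and sufficiency for parametrized measure models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markov kernel cannot increase the Fisher metric of a parametrized measure model, but it may preserve the metric without being sufficient in the sense of Fisher and Neyman. We add an optimal remainder term to the monotonicity formula and describe all cases of equality. Every $k$-integrable model on a separable Banach manifold has a canonical extension, and a kernel leading to this model loses no information if and only if its input can be simulated from that extension. This statement is stable under small losses. It yields a necessary and sufficient condition on the image model for vanishing information loss to imply a Fisher--Neyman factorization. We also show that Carleman's condition on the moments of the score is the exact growth condition for this implication, and give explicit recovery estimates. The sample spaces are arbitrary, and the densities need be neither positive nor regular.
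\end{abstract}

\noindent{\em MSC2020: 62B05, 62B11, 62B15, 53B12}

\noindent{\em Keywords: Fisher metric, monotonicity, information loss, sufficient statistic, comparison of experiments}

\section{Introduction}

A statistic or a Markov kernel $K$ turns a family of measures $\bp(\xi)$, $\xi\in M$, into a family $\bp'(\xi)=K_*\bp(\xi)$. One of the tasks of information geometry is to measure what is lost in this process. Ay, Jost, L\^e and Schwachh\"ofer \cite[Theorems 5.1 and 5.2]{AJLS} proved for arbitrary $k$-integrable parametrized measure models that
\begin{equation}\label{eq:mono}
\|\partial_V\log\bp(\xi)\|_k\ge\|\partial_V\log\bp'(\xi)\|_k\qquad\text{for all }V\in T_\xi M .
\end{equation}
For $k=2$ this is the monotonicity $\g\ge\g'$ of the Fisher metrics. If $K$ is a statistic and $k>1$, equality holds exactly when the score $\partial_V\log\bp(\xi)$ is a function of the statistic. The earlier history of the case $k=2$ is described by Pollard \cite{Pollard}.

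We call $K$ \emph{lossless} if (\ref{eq:mono}) is an equality for all $V$. In \cite{AJLS} such kernels are called sufficient, but the property is weaker than classical sufficiency. It does imply a Fisher--Neyman factorization if $M$ is connected and the density is positive and smooth in the parameter \cite{KS}, \cite[Proposition 5.1]{AJLS}. In general it does not, as was shown by Kagan and Shepp \cite{KS}. Their example was analysed in \cite{Pollard}, and an $\infty$-integrable one is given in \cite[Example 5.2]{AJLS}.

The quantitative results known to us also rest on positivity. Yamaguchi and Nozawa \cite{YN} study statistics for which $\g'$ is bounded below by a multiple of $\g$, for positive densities and finite dimensional $M$. Gao, Li, Marvian and Rouz\'e \cite{GLMR} deduce approximate recovery of quantum states from a small loss of Fisher information along a curve. In the commutative case their estimate contains a factor $\lambda^{-1/2}$, where $\lambda$ is a lower bound for all point probabilities, and so it is confined to finite sample spaces.

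Here we strengthen (\ref{eq:mono}) and settle its equality case with no positivity assumption. First, for every path $\gamma$ from $\xi$ to $\eta$ we prove
\begin{equation}\label{eq:intro}
\int_0^1\g(\dot\gamma,\dot\gamma)\,dt\ \ge\ \int_0^1\g'(\dot\gamma,\dot\gamma)\,dt+\int_{\Om'}\theta(\xi,\eta)^2\,d\mathbf h_\gamma ,
\end{equation}
where $\theta(\xi,\eta)$ is the Fisher distance between the conditional laws of $\bp(\xi)$ and $\bp(\eta)$ given the output of $K$, and $\mathbf h_\gamma$ is the harmonic mean of the measures $\bp'(\gamma(t))$. The remainder is optimal for every one-parameter model $\bp'$. There is a version for each $k>1$, for which we do not claim optimal constants (Theorems \ref{thm:rem} and \ref{thm:opt}).

Our main result concerns equality. From $\bp'$ alone we construct a $k$-integrable model $\tp$. Informally, $\tp(\xi)$ reports an observation $\omega'$ drawn from $\bp'(\xi)$, together with the connected component containing $\xi$ of the set where the likelihood of $\omega'$ is positive. We show that
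\[
K\text{ is lossless}\quad\Longleftrightarrow\quad \bp=R\tp\ \text{ for some transition }R,
\]
and that a nearly lossless kernel nearly has this property, uniformly in $\bp$ and $K$ (Theorems \ref{thm:main} and \ref{thm:stable}). Thus the models which reduce to $\bp'$ without loss have a largest member in the order of Blackwell and Le Cam \cite{Blackwell,LeCam}. It follows that all lossless statistics with image $\bp'$ admit a Fisher--Neyman factorization if and only if the positivity set of the likelihood is almost surely connected, in the sense of Definition \ref{def:conn} (Theorem \ref{thm:FN}).

Finally, we determine how much integrability forces this connectedness. If the $L^n$-norms of the score of $\bp'$ are locally bounded by $a(n)$, then Carleman's condition $\sum_n1/a(n)=\infty$ suffices, and no weaker growth condition does. Under this condition the recovery error has an explicit bound which does not involve the sample spaces (Theorem \ref{thm:osgood} and Corollary \ref{cor:carleman}). The method of this last part comes from uniqueness theory for differential equations: we combine the Osgood--Bihari comparison argument \cite{Bihari} with Yudovich's device of optimizing the exponent in H\"older's inequality \cite{Yudovich}.

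Section \ref{sec:ext} sets up conditional densities and their behaviour along paths. Section \ref{sec:rem} contains the proof of (\ref{eq:intro}), and Section \ref{sec:can} the construction of $\tp$ and the main theorem. The consequences for sufficient statistics are drawn in Section \ref{sec:suff}.

\section{Extensions of parametrized measure models}\label{sec:ext}

\subsection{Extensions and transitions}

Let $\Ss(\Om)$ be the Banach space of finite signed measures on a measurable space $\Om$, with the total variation norm $\|\cdot\|$. Let $\Ss(\Om,\mu)\cong L^1(\mu)$ be the closed subspace of measures dominated by $\mu$. Following \cite{AJLS}, a \emph{parametrized measure model} is a $C^1$-map $\bp:M\to\Ss(\Om)$ from a Banach manifold whose values are nonnegative measures. It is \emph{statistical} if they are probability measures. One has $d_\xi\bp(V)=\phi_V\,\bp(\xi)$ for a function $\phi_V=\partial_V\log\bp(\xi)$, the \emph{score}. If $\bp(\xi)=p_\xi\mu$, then $\bp$ is \emph{$k$-integrable} if $V\mapsto\phi_Vp_\xi^{1/k}$ is a continuous map $TM\to L^k(\mu)$. Norms of scores are always taken with respect to the measure at the foot point, and $\g(V,V)=\|\phi_V\|_2^2$.

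Throughout, $1<k<\infty$, the manifold $M$ is separable with a dense sequence $(\xi_n)_{n\ge1}$, and $\bp':M\to\Ss(\Om')$ is a $k$-integrable model with scores $\phi'_V$. By continuity, $\bp'$ is dominated by
\begin{equation}\label{eq:mu}
\mu':=\sum_n\frac{2^{-n}}{1+\|\bp'(\xi_n)\|}\,\bp'(\xi_n).
\end{equation}
We write $\bp'(\xi)=q_\xi\mu'$ and $S(\xi):=\{q_\xi>0\}$. Relations between functions or sets on $\Om'$ are meant up to $\mu'$-null sets. Continuity at the zero section and homogeneity show that, locally in a chart, $\|\phi'_V\|_k\le c\|V\|$ for some constant $c$.

\begin{definition}[Extension]
An \emph{extension} of $\bp'$ is a $k$-integrable model $\bp:M\to\Ss(\Om)$ together with a statistic $\kappa:\Om\to\Om'$ such that $\kappa_*\bp=\bp'$. It is \emph{$\delta$-lossless} if $\|\phi_V\|_k\le(1+\delta)\|\phi'_V\|_k$ for all $V\in TM$, and \emph{lossless} if this holds with $\delta=0$.
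\end{definition}

\begin{definition}[Transition, cf.\ \cite{LeCam}]
A \emph{transition} is a linear map $R:\Ss(\Om_1,\mu_1)\to\Ss(\Om_2)$ which sends each nonnegative measure to a nonnegative measure of the same mass.
\end{definition}

Transitions have norm at most $1$. They include the Markov morphisms and the congruent embeddings of \cite{AJLS}.

\begin{remark}[Markov kernels]\label{rem:kernel}
Suppose that $\bp$ is $k$-integrable and $K_*\bp=\bp'$ for a Markov kernel $K$. As in \cite[Theorem 3.2]{AJLS}, consider the joint measures $\hat\bp(\xi):=\bp(\xi)(d\omega)K(\omega;d\omega')$ on $\Om\times\Om'$. They have the densities $p_\xi(\omega)$ with respect to $\mu(d\omega)K(\omega;d\omega')$. Hence $\hat\bp$, with the projection to $\Om'$, is an extension of $\bp'$ whose scores have the same norms as those of $\bp$. Moreover, $\bp$ and $\hat\bp$ are images of each other under Markov morphisms. All results below therefore apply to Markov kernels, with conditional densities referring to $\hat\bp$. Statements on exact or approximate recovery by a transition hold for $\bp$ itself.
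\end{remark}

\begin{lemma}\label{lem:trans}
Let $R$ be a transition, $\nu$ a nonnegative measure in its domain and $f\in L^k(\nu)$. Then $R(f\nu)=(Tf)\,R\nu$, where $\|Tf\|_{L^k(R\nu)}\le\|f\|_{L^k(\nu)}$.
\end{lemma}

\begin{proof}
By positivity, $R\nu$ dominates $R(f\nu)$ for bounded $f$, and by continuity this holds for all $f\in L^1(\nu)$. The resulting operator $T$ is positive, fixes the constants and preserves integrals. Since $|x|^k$ is a supremum of countably many affine functions, $|Tf|^k\le T(|f|^k)$. Integration gives the claim.
\end{proof}

\subsection{Conditional densities and conditional scores}

Let $(\bp,\kappa)$ be an extension. Choose a measure $\mu$ which dominates $\bp$ and satisfies $\kappa_*\mu=\mu'$, for instance by using $\bp$ in place of $\bp'$ in (\ref{eq:mu}). We identify functions on $\Om'$ with their pull-backs to $\Om$. The conditional expectation $E$ is defined by $\kappa_*(f\mu)=(Ef)\mu'$, so that $q_\xi=Ep_\xi$.

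A \emph{conditional density} is a function $r\ge0$ on $\Om$ with $Er=1$. It defines the transition
\[
R_r:\Ss(\Om',\mu')\longrightarrow\Ss(\Om),\qquad f\mu'\longmapsto fr\mu .
\]
Let $r_\xi:=p_\xi/q_\xi$ on $\kappa^{-1}S(\xi)$ and $r_\xi:=1$ elsewhere. This is a conditional density with $p_\xi=q_\xi r_\xi$. The extension admits a \emph{Fisher--Neyman factorization} if $p_\xi=q_\xi r$ for all $\xi$, with a single conditional density $r$.

The function $\phi'_V$ is the conditional expectation of $\phi_V$ given $\kappa$ with respect to $\bp(\xi)$. We call $\psi_V:=\phi_V-\phi'_V$ the \emph{conditional score}. Its size is controlled by the information loss:
\begin{equation}\label{eq:convex}
\begin{aligned}
\|\psi_V\|_2^2&=\g(V,V)-\g'(V,V)&&\text{if }k=2,\\
2^{1-k}\|\psi_V\|_k^k&\le\|\phi_V\|_k^k-\|\phi'_V\|_k^k&&\text{if }k\ge2,\\
(k-1)\|\psi_V\|_k^2&\le\|\phi_V\|_k^2-\|\phi'_V\|_k^2&&\text{if }k\le2 .
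\end{aligned}
\end{equation}
The first line is Pythagoras' theorem. The second follows from Clarkson's inequality \cite{Clarkson},
\[
\|\tfrac12(\phi_V+\phi'_V)\|_k^k+\|\tfrac12\psi_V\|_k^k\le\tfrac12\bigl(\|\phi_V\|_k^k+\|\phi'_V\|_k^k\bigr),
\]
because $\phi'_V$ is also the conditional expectation of $\frac12(\phi_V+\phi'_V)$. The third is the inequality of Ricard and Xu \cite[Theorem 1]{RX}, which states that $\|f\|_k^2\ge\|\mathcal Ef\|_k^2+(k-1)\|f-\mathcal Ef\|_k^2$ for every conditional expectation $\mathcal E$ and $1<k\le2$. In particular, an extension is lossless if and only if $\psi_V=0$ for all $V$.

For $l\ge1$ we compare conditional laws by means of the following functions on $\Om'$:
\[
d_l(\xi,\eta):=l\bigl(E|r_\xi^{1/l}-r_\eta^{1/l}|^l\bigr)^{1/l},\qquad
\theta(\xi,\eta):=2\arccos E\sqrt{r_\xi r_\eta}=4\arcsin\frac{d_2(\xi,\eta)}4 .
\]
On $S(\xi)\cap S(\eta)$ they do not depend on $\mu$. If the conditional laws exist as measures on the fibres of $\kappa$, then $d_1\le2$ is their total variation distance and $\theta$ is their Fisher distance. We shall not need such measures, which may fail to exist \cite[Example 3.2]{AJLS}.

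\subsection{Densities along paths}

A \emph{path} is a piecewise $C^1$-map $\gamma:[0,1]\to M$. Along a path we write $p_t,q_t,r_t$ for the densities at $\gamma(t)$, and $\phi_t,\phi'_t,\psi_t$ for the scores in direction $\dot\gamma(t)$.

The derivative of $t\mapsto q_t$ belongs to $L^1([0,1];L^1(\mu'))=L^1(dt\otimes\mu')$, so it has a jointly measurable version $\dot q$. We always use the versions
\[
q_t(\omega')=q_0(\omega')+\int_0^t\dot q_s(\omega')\,ds ,
\]
and likewise for $p_t$. For almost every $\omega'$ the function $t\mapsto q_t(\omega')$ is absolutely continuous and nonnegative. Its derivative vanishes almost everywhere on its zero set. Thus $\dot q=\phi'q$ and $\dot p=\phi p$ almost everywhere, with jointly measurable versions of the scores. Put
\[
m_\gamma:=\min_{0\le t\le1}q_t,\qquad P_\gamma:=\{m_\gamma>0\}.
\]
The minimum equals the infimum over any countable dense set of times. Hence $P_\gamma$ is well defined up to a null set and is unchanged when $\gamma$ is reversed. For a concatenation of two paths it is the intersection of the two sets. Outside $P_\gamma$ the function $t\mapsto q_t$ has a zero, whence
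\begin{equation}\label{eq:valley}
q_0+q_1\le\int_0^1|\dot q_t|\,dt\qquad\text{on }\Om'\setminus P_\gamma .
\end{equation}

For $1\le l\le k$ let $v_l(t):=\bigl(E(|\psi_t|^lr_t)\bigr)^{1/l}$. A jointly measurable version is obtained by taking the conditional expectation for $\mathrm{id}\times\kappa$ and $dt\otimes\mu$, and by Tonelli's theorem $E$ commutes with integration in $t$. We have
\begin{equation}\label{eq:v}
\int_{\Om'}q_t\,v_l(t)^l\,d\mu'=\|\psi_t\|_l^l .
\end{equation}

\begin{lemma}\label{lem:path}
For $1\le l\le k$ and $0\le s<t\le1$,
\begin{equation}\label{eq:path}
d_l(\gamma(s),\gamma(t))\le\int_s^tv_l(u)\,du\qquad\text{on }P_\gamma .
\end{equation}
In particular,
\begin{equation}\label{eq:L1}
\int_{\Om'}d_1(\gamma(0),\gamma(1))\,m_\gamma\,d\mu'\le\int_0^1\|\psi_t\|_1\,dt .
\end{equation}
\end{lemma}

\begin{proof}
At almost every point of $\kappa^{-1}P_\gamma$, the quotient $r_u=p_u/q_u$ is absolutely continuous in $u$ and $\dot r=\psi r$. For $c>0$ the derivative of $l(r+c)^{1/l}$ is at most $|\psi|r^{1/l}$ in absolute value. Letting $c\to0$ gives
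\[
f:=l\,|r_t^{1/l}-r_s^{1/l}|\le\int_s^t|\psi_u|\,r_u^{1/l}\,du .
\]
Multiply by $f^{l-1}$, apply $E$ and use the conditional H\"older inequality. This yields
\[
Ef^l\le(Ef^l)^{1-1/l}\int_s^tv_l(u)\,du\qquad\text{on }P_\gamma .
\]
Since $Ef^l\le2l^l<\infty$, we obtain (\ref{eq:path}). Estimate (\ref{eq:L1}) follows from the case $l=1$, from $m_\gamma\le q_t$ and from (\ref{eq:v}).
\end{proof}

\section{The monotonicity formula with remainder}\label{sec:rem}

\begin{definition}
For a path $\gamma$ let $\mathbf h_\gamma:=h_\gamma\mu'$, where
\[
h_\gamma:=\Bigl(\int_0^1q_t^{-1/(k-1)}\,dt\Bigr)^{1-k},
\]
and $h_\gamma:=0$ where the integral diverges.
\end{definition}

This measure is finite, as $h_\gamma\le\max_tq_t\in L^1(\mu')$. By homogeneity it does not depend on the dominating measure. For $k=2$ it is the harmonic mean, familiar from conductances in series.

\begin{theorem}[Monotonicity with remainder]\label{thm:rem}
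Let $\bp$ be an extension of $\bp'$ and $\gamma$ a path from $\xi$ to $\eta$. Then $\{h_\gamma>0\}=P_\gamma$ and
\begin{equation}\label{eq:remk}
\int_0^1\|\psi_t\|_k^k\,dt\ge\int_{\Om'}d_k(\xi,\eta)^k\,d\mathbf h_\gamma .
\end{equation}
For $k=2$ one has the stronger estimate
\begin{equation}\label{eq:rem2}
\int_0^1(\g-\g')(\dot\gamma,\dot\gamma)\,dt\ge\int_{\Om'}\theta(\xi,\eta)^2\,d\mathbf h_\gamma .
\end{equation}
\end{theorem}

Together with (\ref{eq:convex}), this supplies a remainder in (\ref{eq:mono}) for every $k>1$.

\begin{proof}
For measurable $v\ge0$ on $[0,1]$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
h_\gamma\Bigl(\int_0^1v\,dt\Bigr)^k\le\int_0^1q_t\,v^k\,dt\qquad\text{where }h_\gamma>0 .
\end{equation}
Clearly $h_\gamma\ge m_\gamma$. Conversely, $\int_0^1q_t|\phi'_t|^kdt$ is finite almost everywhere by $k$-integrability. Where $h_\gamma>0$, (\ref{eq:holder}) therefore shows that $\phi'_t$ is integrable in $t$. Then $\dot q=\phi'q$ forces $q_t=q_0\exp\int_0^t\phi'_s\,ds$. This function is not identically zero, so $m_\gamma>0$.

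Now (\ref{eq:remk}) follows by combining (\ref{eq:path}) with (\ref{eq:holder}) for $v=v_k$, integrating over $P_\gamma$ and using (\ref{eq:v}).

Let $k=2$. For any three conditional densities $r^{(1)},r^{(2)},r^{(3)}$, the matrix with entries $E\sqrt{r^{(i)}r^{(j)}}$ is almost everywhere positive semidefinite with unit diagonal. It is thus the Gram matrix of three unit vectors, so that $\theta$ satisfies the triangle inequality. If $I_1,\dots,I_N$ is a partition of $[0,1]$ into equal intervals, then (\ref{eq:path}) gives
\[
\theta(\xi,\eta)\le\sum_{j=1}^N4\arcsin\min\Bigl\{1,\frac14\int_{I_j}v_2\,dt\Bigr\}\qquad\text{on }P_\gamma .
\]
By (\ref{eq:v}) and (\ref{eq:holder}), $v_2$ is integrable in $t$ almost everywhere on $P_\gamma$. So the sum tends to $\int_0^1v_2\,dt$ as $N\to\infty$. We conclude as before, using the first line of (\ref{eq:convex}).
\end{proof}

The next result shows that no better remainder can be formed from $\bp'\circ\gamma$ and $\theta$. In it we allow $M=[0,1]$, with one-sided derivatives at the ends.

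\begin{theorem}\label{thm:opt}
Let $k=2$, $M=[0,1]$, $\gamma=\mathrm{id}$, and let $\vartheta:\Om'\to[0,\pi)$ be measurable. Then
\[
\inf\int_0^1(\g-\g')(\partial_t,\partial_t)\,dt=\int_{\Om'}\vartheta^2\,d\mathbf h_\gamma ,
\]
where the infimum is taken over all extensions with $\theta(0,1)=\vartheta$ on $S(0)\cap S(1)$.
\end{theorem}

\begin{proof}
The infimum is at least the right hand side by Theorem \ref{thm:rem}. For the converse let $\bar q:=\max_tq_t$, $0<\eps<1$ and $B_\eps:=\{\bar q\le1/\eps\}$. Put $w_t:=1/(q_t+\eps)$ on $B_\eps$ and $w_t:=1$ elsewhere, and let
\[
\alpha_t:=\frac{\pi-\vartheta}2+\vartheta\,\frac{\int_0^tw_s\,ds}{\int_0^1w_s\,ds}\ \in(0,\pi).
\]
The derivative $\dot\alpha$ is continuous in $t$ and uniformly bounded. On $\Om'\times\{0,1\}$ consider the model with the two densities $q_t\cos^2(\alpha_t/2)$ and $q_t\sin^2(\alpha_t/2)$. By dominated convergence it is $C^1$. Its score, multiplied by the square root of the density, has the components
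\[
\sqrt{q_t}\Bigl(\phi'_t\cos\frac{\alpha_t}2-\dot\alpha_t\sin\frac{\alpha_t}2\Bigr),\qquad
\sqrt{q_t}\Bigl(\phi'_t\sin\frac{\alpha_t}2+\dot\alpha_t\cos\frac{\alpha_t}2\Bigr),
\]
which are continuous curves in $L^2(\mu')$. So it is an extension, with $\theta(0,1)=\vartheta$ on $S(0)\cap S(1)$ and with information loss $\int q_t\dot\alpha_t^2\,d\mu'$. As $q_tw_t^2\le w_t$ on $B_\eps$, the integrated loss is at most
\[
\int_{\Om'}\vartheta^2\Bigl(\int_0^1\frac{dt}{q_t+\eps}\Bigr)^{-1}d\mu'+\pi^2\int_{\Om'\setminus B_\eps}\bar q\,d\mu' .
\]
As $\eps\to0$, the first integrand decreases to $\vartheta^2h_\gamma$ and is bounded by $\pi^2(\bar q+1)$. The second term tends to $0$.
\end{proof}

\section{The canonical lossless extension}\label{sec:can}

\subsection{Components of the likelihood}

In general $q_\xi(\omega')$ has no version which is continuous in $\xi$. We therefore define the components of its positivity set by means of paths.

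\begin{definition}
For $\xi,\eta\in M$ let $C(\xi,\eta)\subset\Om'$ be the essential union of the sets $P_\gamma$ over all paths $\gamma$ from $\xi$ to $\eta$. That is, $C(\xi,\eta)$ is a union of countably many of these sets which contains each of them up to a null set.
\end{definition}

Such a union exists since $\mu'$ is finite. Reversing and concatenating paths, we see that
\begin{equation}\label{eq:equiv}
C(\xi,\eta)=C(\eta,\xi)\subset S(\xi)\cap S(\eta),\qquad C(\xi,\eta)\cap C(\eta,\zeta)\subset C(\xi,\zeta).
\end{equation}

\begin{lemma}\label{lem:small}
Fix $\xi\in M$ and a chart around $\xi$, and let $Z_\eta:=\Om'\setminus C(\xi,\eta)$. As $\eta\to\xi$,
\[
\int_{Z_\eta}(q_\xi+q_\eta)\,d\mu'=o(\|\eta-\xi\|),\qquad
\sup_{\|W\|\le1}\int_{Z_\eta}|d_\xi q(W)|\,d\mu'\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $V:=\eta-\xi$, and let $\gamma$ be the segment from $\xi$ to $\eta$. Then $Z_\eta\subset\Om'\setminus P_\gamma$. By (\ref{eq:valley}) and the continuity of $dq$ in the operator norm,
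\begin{equation}\label{eq:Z}
\int_{Z_\eta}(q_\xi+q_\eta)\,d\mu'\le\int_{Z_\eta}|d_\xi q(V)|\,d\mu'+o(\|V\|).
\end{equation}
In particular $\bp'(\xi)(Z_\eta)\to0$. H\"older's inequality gives
\[
\int_{Z_\eta}|d_\xi q(W)|\,d\mu'=\int_{Z_\eta}|\phi'_W|\,d\bp'(\xi)\le c\,\|W\|\,\bigl(\bp'(\xi)(Z_\eta)\bigr)^{1-1/k}.
\]
This proves the second claim, and inserting it into (\ref{eq:Z}) proves the first.
\end{proof}

We label a component by the first of the points $\xi_n$ which it contains. That is, we put
\[
A_n(\xi):=C(\xi,\xi_n)\setminus\bigcup_{j<n}C(\xi,\xi_j).
\]
By Lemma \ref{lem:small} and the density of $(\xi_n)$, the sets $A_n(\xi)$ form a partition of $S(\xi)$. By (\ref{eq:equiv}),
\begin{equation}\label{eq:labels}
A_n(\xi)\cap C(\xi,\eta)=A_n(\eta)\cap C(\xi,\eta)=A_n(\xi)\cap A_n(\eta).
\end{equation}

\begin{definition}[Canonical extension]
On $\Om'\times\N$, with the projection to $\Om'$ as statistic, let
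\[
\tp(\xi):=\sum_n\bigl(\chi_{A_n(\xi)}\,\bp'(\xi)\bigr)\otimes\delta^n ,
\]
where $\delta^n$ is the Dirac measure at $n$.
\end{definition}

\begin{proposition}\label{prop:can}
The map $\tp$ is a $k$-integrable parametrized measure model, and it is a lossless extension of $\bp'$.
\end{proposition}

\begin{proof}
Let $\nu$ be the product of $\mu'$ with the counting measure, and put
\[
(J_\xi f)(\omega',n):=f(\omega')\chi_{A_n(\xi)}(\omega').
\]
Then $\tp(\xi)=(J_\xi q_\xi)\nu$, and this measure projects to $\bp'(\xi)$. Each $J_\xi$ is a contraction from $L^l(\mu')$ to $L^l(\nu)$ for all $l\ge1$. By (\ref{eq:labels}),
\begin{equation}\label{eq:J}
\|(J_\eta-J_\xi)f\|_{L^l(\nu)}\le2\,\|\chi_{Z_\eta}f\|_{L^l(\mu')} .
\end{equation}
In a chart we have
\[
J_\eta q_\eta-J_\xi q_\xi-J_\xi d_\xi q(\eta-\xi)=J_\xi\bigl(q_\eta-q_\xi-d_\xi q(\eta-\xi)\bigr)+(J_\eta-J_\xi)q_\eta .
\]
By (\ref{eq:J}) and Lemma \ref{lem:small}, both terms are $o(\|\eta-\xi\|)$ in $L^1(\nu)$. Thus $\tp$ is differentiable, with derivative $J_\xi d_\xi q$. The derivative is continuous in the operator norm, since
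\[
\|J_\eta d_\eta q-J_\xi d_\xi q\|\le\|d_\eta q-d_\xi q\|+2\sup_{\|W\|\le1}\int_{Z_\eta}|d_\xi q(W)|\,d\mu'\longrightarrow0 .
\]
As $J_\xi d_\xi q(V)=\phi'_V\,J_\xi q_\xi$, the score of $\tp$ is the pull-back of $\phi'_V$. So no information is lost.

It remains to check $k$-integrability. The map $f(\xi,V):=\phi'_Vq_\xi^{1/k}$ is continuous into $L^k(\mu')$, and the corresponding map for $\tp$ is $J_\xi f(\xi,V)$. By (\ref{eq:J}),
\[
\|J_\eta f(\eta,W)-J_\xi f(\xi,V)\|_k\le\|f(\eta,W)-f(\xi,V)\|_k+2\Bigl(\int_{Z_\eta}|\phi'_V|^k\,d\bp'(\xi)\Bigr)^{1/k}.
\]
This tends to $0$ as $(\eta,W)\to(\xi,V)$, because $\bp'(\xi)(Z_\eta)\to0$.
\end{proof}

\subsection{Equality and near equality in the monotonicity formula}

\begin{theorem}[Structure of lossless extensions]\label{thm:main}
For an extension $\bp$ of $\bp'$ the following are equivalent.
\begin{enumerate}
\item[(a)] The extension is lossless.
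\item[(b)] There are conditional densities $s_n$, independent of $\xi$, such that
\[
p_\xi=q_\xi\sum_n\chi_{A_n(\xi)}\,s_n\qquad\text{for all }\xi\in M .
\]
\item[(c)] There is a transition $R$ with $R\tp(\xi)=\bp(\xi)$ for all $\xi\in M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Then $\psi=0$, so (\ref{eq:L1}) shows that $d_1(\xi,\eta)=0$ on $P_\gamma$ for every path from $\xi$ to $\eta$. Hence
\begin{equation}\label{eq:const}
r_\xi=r_\eta\qquad\text{on }\kappa^{-1}C(\xi,\eta).
\end{equation}
Since the sets $A_n(\xi)\subset C(\xi,\xi_n)$ partition $S(\xi)$, (b) holds with $s_n:=r_{\xi_n}$.

Given (b), the formula
\begin{equation}\label{eq:R}
R\Bigl(\sum_nf_n\mu'\otimes\delta^n\Bigr):=\sum_nf_ns_n\,\mu
\end{equation}
defines a transition, because $s_n\ge0$ and $Es_n=1$. It satisfies (c).

Given (c), we have $d_\xi\bp(V)=R\,d_\xi\tp(V)=R(\phi'_V\,\tp(\xi))$. Lemma \ref{lem:trans} yields $\|\phi_V\|_k\le\|\phi'_V\|_k$, which is (a).
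\end{proof}

\begin{remark}
Property (c) characterizes $\tp$ among the lossless extensions, up to transitions in both directions. In this sense $\tp$ does not depend on the sequence $(\xi_n)$.
\end{remark}

\begin{theorem}[Stability]\label{thm:stable}
Let $M_0\subset M$ be compact and $\eps>0$. There is $\delta>0$, depending only on $\bp'$, $k$, $M_0$ and $\eps$, such that every $\delta$-lossless extension $\bp$ admits a transition $R$ with
\[
\sup_{\xi\in M_0}\|R\tp(\xi)-\bp(\xi)\|\le\eps .
\]
\end{theorem}

\begin{proof}
Let $\bp$ be $\delta$-lossless with $\delta\le1$. The function $N(V):=\|\bp'(\xi)\|^{1-1/k}\|\phi'_V\|_k$ is continuous on $TM$ and depends only on $\bp'$. By (\ref{eq:convex}) and H\"older's inequality,
\begin{equation}\label{eq:N}
\|\psi_V\|_1\le c_k(\delta)N(V),\qquad\|d_\xi\bp(V)\|\le2N(V),
\end{equation}
where $c_k(\delta)\to0$ as $\delta\to0$. Define $R$ by (\ref{eq:R}) with $s_n:=r_{\xi_n}$. Then
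\[
\Delta(\xi):=\|R\tp(\xi)-\bp(\xi)\|=\sum_n\int_{A_n(\xi)}d_1(\xi,\xi_n)\,q_\xi\,d\mu' .
\]

Fix $\xi$. The set $A_n(\xi)$ is covered by countably many sets $\{q_\xi\le\lambda m_\gamma\}$, where $\lambda\in\N$ and $\gamma$ joins $\xi$ to $\xi_n$. So there are finitely many paths $\gamma_j$ from $\xi$ to points $\xi_{n_j}$, and a number $\lambda$, such that the sets $A_{n_j}(\xi)\cap\{q_\xi\le\lambda m_{\gamma_j}\}$ cover $\Om'$ up to a set of $\bp'(\xi)$-measure at most $\eps/8$. These choices involve only $\bp'$. From $d_1\le2$, (\ref{eq:L1}) and (\ref{eq:N}) we get
\[
\Delta(\xi)\le\frac\eps4+\lambda\,c_k(\delta)\sum_j\int_0^1N(\dot\gamma_j)\,dt .
\]
Hence $\Delta(\xi)\le\eps/2$ as soon as $\delta\le\delta(\xi)$, where $\delta(\xi)>0$ is independent of $\bp$.

By (\ref{eq:N}), the models $\bp$ are locally Lipschitz with constants and neighbourhoods independent of $\bp$. Also, $\tp$ is continuous and $\|R\|\le1$. So $\xi$ has a neighbourhood, independent of $\bp$, on which $\Delta\le\Delta(\xi)+\eps/2$. Cover $M_0$ by finitely many such neighbourhoods and take the least of the corresponding numbers $\delta(\xi)$.
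\end{proof}

The number $\delta$ is not explicit here. Explicit bounds under moment conditions are given in Section \ref{sec:moments}.

\section{Lossless statistics and sufficient statistics}\label{sec:suff}

\subsection{The Fisher--Neyman factorization}

We first compute how far from sufficient a lossless statistic can be.

\begin{proposition}\label{prop:pair}
For every lossless extension $\bp$ and all $\xi,\eta\in M$,
\[
\inf_R\Bigl(\|R\bp'(\xi)-\bp(\xi)\|+\|R\bp'(\eta)-\bp(\eta)\|\Bigr)\le2\int_{\Om'\setminus C(\xi,\eta)}\min(q_\xi,q_\eta)\,d\mu' ,
\]
where $R$ ranges over the transitions. Equality holds for $\bp=\tp$.
\end{proposition}

\begin{proof}
Let $r:=r_\xi$ where $q_\xi\ge q_\eta$, and $r:=r_\eta$ elsewhere. For $R=R_r$ the sum of the two errors is $\int d_1(\xi,\eta)\min(q_\xi,q_\eta)\,d\mu'$. The inequality follows from (\ref{eq:const}) and $d_1\le2$.

For $\bp=\tp$ and any transition, the sum is at least $\|\tp(\xi)-\tp(\eta)\|-\|\bp'(\xi)-\bp'(\eta)\|$. By (\ref{eq:labels}) this difference equals
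\[
\int_{\Om'\setminus C(\xi,\eta)}\bigl(q_\xi+q_\eta-|q_\xi-q_\eta|\bigr)\,d\mu' ,
\]
which is the right hand side.
\end{proof}

\begin{definition}\label{def:conn}
The model $\bp'$ has \emph{connected likelihood} if $C(\xi,\eta)=S(\xi)\cap S(\eta)$ for all $\xi,\eta\in M$.
\end{definition}

\begin{theorem}\label{thm:FN}
The following are equivalent.
\begin{enumerate}
\item[(1)] The model $\bp'$ has connected likelihood.
\item[(2)] Every lossless extension of $\bp'$ admits a Fisher--Neyman factorization.
\item[(3)] Every lossless extension of $\bp'$ is the image of $\bp'$ under a transition.
\item[(4)] For every compact $M_0\subset M$ and every $\eps>0$ there is $\delta>0$ such that every $\delta$-lossless extension $\bp$ admits a transition $R$ with $\sup_{M_0}\|R\bp'-\bp\|\le\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). The sets $F_n:=S(\xi_n)\setminus\bigcup_{j<n}S(\xi_j)$ partition $\Om'$ by (\ref{eq:mu}), and $A_n(\xi)=S(\xi)\cap F_n$. So Theorem \ref{thm:main}(b) becomes $p_\xi=q_\xi r$ with the conditional density $r:=\sum_n\chi_{F_n}s_n$. This proves (2). Moreover, $\tp$ is the image of $\bp'$ under the transition $f\mu'\mapsto\sum_n\chi_{F_n}f\mu'\otimes\delta^n$, so (4) follows from Theorem \ref{thm:stable}.

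Statement (2) implies (3) with $R=R_r$. If (3) or (4) holds, then the infimum in Proposition \ref{prop:pair} vanishes for $\bp=\tp$, and this gives (1).
\end{proof}

\begin{remark}
Suppose that $M$ is connected and that some extension has a density $p$ which is positive and continuous along segments in charts. For a path made of such segments, $m_\gamma\ge E\min_tp_t>0$. So $\bp'$ has connected likelihood, and we recover \cite[Proposition 5.1]{AJLS}.
\end{remark}

\begin{example}
Let $M\subset\R^d$ be open, and suppose that $q_\xi(\omega')$ can be chosen continuous in $\xi$. Put $U(\omega'):=\{\xi:q_\xi(\omega')>0\}$. Two points in one component of this open set are joined within it by a polygon with rational intermediate vertices. Hence $C(\xi,\eta)$ is the set of those $\omega'$ for which $\xi$ and $\eta$ lie in the same component of $U(\omega')$. Testing rational $\xi$ and $\eta$, we see that $\bp'$ has connected likelihood if and only if $U(\omega')$ is connected for almost every $\omega'$.

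In particular, let $f$ be a continuous probability density on $\R^d$ with $\sqrt f\in W^{1,2}(\R^d)$. The location model $\bp'(\xi)=f(x-\xi)\,dx$, $\xi\in\R^d$, is $2$-integrable, and it has connected likelihood if and only if $\{f>0\}$ is connected.
\begin{enumerate}
\item[(1)] For $d=1$ and $f(x)=\frac14x^2\e^{-|x|}$ the condition fails, although the measures $\bp'(\xi)$ are all equivalent. The canonical extension records $x$ and the sign of $x-\xi$. This is the Kagan--Shepp example in the form given in \cite{Pollard}, which is therefore the largest lossless extension of its image.
\item[(2)] For $d=1$ and $f(x)=\frac12x^2\e^{-x}\chi_{(0,\infty)}(x)$ the condition holds, although no two of the measures are equivalent.
\item[(3)] For $d\ge2$ and $f$ proportional to $|x|^2\e^{-|x|}$ the condition holds, in spite of the zero of $f$.
\end{enumerate}
\end{example}

\subsection{Moments of the score and explicit recovery}\label{sec:moments}

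From now on the models are statistical. Let $a:[1,\infty)\to(0,\infty)$ be nondecreasing, and put
\[
\varpi(s):=\inf_{l\ge1}a(l)\,s^{1-1/l}\quad(s>0),\qquad\varpi(0):=0 .
\]
This function is concave, nondecreasing and continuous, and $\varpi(s)\ge a(1)s$ for $s\le1$.

\begin{lemma}\label{lem:carleman}
The integral $\int_0^1ds/\varpi(s)$ diverges if and only if $\sum_n1/a(n)=\infty$.
\end{lemma}

\begin{proof}
On $[\e^{-n},\e^{1-n}]$ we have $\varpi(s)\le\e\,a(n)s$. So this interval contributes at least $1/(\e\,a(n))$ to the integral. Conversely, substituting $s=\e^{-u}$ and splitting the range of $l$ dyadically gives
\[
\int_0^1\frac{ds}{\varpi(s)}=\int_0^\infty\sup_{l\ge1}\frac{\e^{-u/l}}{a(l)}\,du\le\sum_{j\ge0}\int_0^\infty\frac{\e^{-u/2^{j+1}}}{a(2^j)}\,du=\sum_{j\ge0}\frac{2^{j+1}}{a(2^j)} .
\]
By Cauchy's condensation test, the last series converges if $\sum_n1/a(n)$ does.
\end{proof}

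\begin{theorem}[Recovery estimate]\label{thm:osgood}
Let $\gamma$ be a path with $\|\phi'_t\|_l\le a(l)$ for all $t$ and all $l\ge1$. Let $\bp$ be an extension and $r$ a conditional density, and put
\[
D(t):=\tfrac12\|R_r\bp'(\gamma(t))-\bp(\gamma(t))\|,\qquad\eps:=D(0)+\tfrac12\int_0^1\|\psi_t\|_1\,dt .
\]
Then either $D(1)\le\eps$, or
\begin{equation}\label{eq:osgood}
\int_\eps^{D(1)}\frac{ds}{\varpi(s)}\le1 .
\end{equation}
\end{theorem}

\begin{proof}
The curve $u_t:=p_t-rq_t$ is piecewise $C^1$ in $L^1(\mu)$. It satisfies $\|u_t\|_{L^1(\mu)}=2D(t)$ and
\[
\dot u_t=\phi_tp_t-r\phi'_tq_t=\psi_tp_t+\phi'_tu_t .
\]
Since $E|u_t|\le2q_t$, we may write $E|u_t|=2w_tq_t$ with $0\le w_t\le1$ and $\int w_tq_t\,d\mu'=D(t)$. For each $l\ge1$, H\"older's inequality gives
\[
\frac12\int|\phi'_tu_t|\,d\mu=\int|\phi'_t|\,w_tq_t\,d\mu'\le a(l)\,D(t)^{1-1/l}.
\]
Taking the infimum over $l$ and integrating, we obtain $D(t)\le\eps+\int_0^t\varpi(D(s))\,ds$.

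For $\eps'>\eps$ let $F(t):=\eps'+\int_0^t\varpi(D(s))\,ds$. Then $D\le F$ and $\dot F\le\varpi(F)$, so that $\int_{\eps'}^{F(1)}ds/\varpi(s)\le1$. Letting $\eps'\to\eps$ proves the claim.
\end{proof}

\begin{example}
Let $k=2$ and $r=r_{\gamma(0)}$. Then $D(0)=0$ and
\[
\eps\le\frac12\int_0^1\sqrt{(\g-\g')(\dot\gamma,\dot\gamma)}\,dt .
\]
If the score of $\bp'$ is bounded by $A$, then $\varpi(s)\le As$, and we get $D(1)\le\e^A\eps$. If it is subexponential, that is, $a(l)=Al$, then the choice $l=\log(\e/s)$ gives $\varpi(s)\le\e As\log(\e/s)$ for $s\le1$. For $\eps\le1$ we obtain the H\"older estimate
\[
D(1)\le\e\,(\eps/\e)^{\exp(-\e A)} .
\]
The constants involve neither the sample spaces nor a lower bound for the densities.
\end{example}

The estimate (\ref{eq:osgood}) is optimal up to the constant on its right hand side. The following construction refines the mechanism of \cite[Example 5.2]{AJLS}, in which the conditional law is changed while the density vanishes.

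\begin{proposition}\label{prop:sharp}
Let $0\le\eps<s\le\frac12$ and $\int_\eps^sd\sigma/\varpi(\sigma)<\frac14$. Then there are an $\infty$-integrable statistical model $\bp$ on three points, with $M=\R$, and a statistic onto two points, such that $\|\phi'_t\|_l\le a(l)$ for all $t$ and $l$, and
\[
\tfrac12\int_0^1\|\psi_t\|_1\,dt=\eps,\qquad\bp'(0)=\bp'(1),\qquad\tfrac12\|\bp(0)-\bp(1)\|=s .
\]
If $\eps=0$, the statistic is lossless.
\end{proposition}

Thus $D(1)=s$ for $r=r_0$, and for every transition $R$ we have $\frac12\|R\bp'(t)-\bp(t)\|\ge s/2$ at $t=0$ or at $t=1$.

\begin{proof}
Let $G(x):=\int_\eps^xd\sigma/\varpi(\sigma)$. Its inverse $Q:[0,G(s)]\to[\eps,s]$ is $C^1$ with $Q'=\varpi(Q)$, also when $\eps=0$. Since $G(s)<\frac14$, there is a smooth function $\tau:\R\to[0,G(s)]$ with $|\dot\tau|\le\frac12$ and $\tau(0)=\tau(1)=G(s)$ which vanishes on a closed interval $I\subset(0,1)$ of positive length.

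Let $\beta$ be a smooth nondecreasing function which is $0$ to the left of $I$ and $1$ to the right of $I$, and for which all positive powers of $\beta$ and $1-\beta$ are smooth. The usual step function built from $\e^{-1/x}$ has this property. With $b:=Q\circ\tau$ put
\[
\bp:=\bigl(1-b,\ b(1-\beta),\ b\beta\bigr),\qquad\bp':=(1-b,\ b).
\]
We have $b\le\frac12$ and $|\dot b|\le\frac12a(l)b^{1-1/l}$ for all $l$. Where $b>0$, it follows that
\[
\|\phi'_t\|_l^l=|\dot b|^l\bigl(b^{1-l}+(1-b)^{1-l}\bigr)\le2|\dot b|^lb^{1-l}\le a(l)^l .
\]
Where $b=0$ the score vanishes. Furthermore $|\dot b|\,b^{1/l-1}\le a(2l)\,b^{1/(2l)}$, so $b^{1/l}$ is $C^1$ for every $l$. Hence all roots of the coordinates of $\bp$ are $C^1$, and $\bp$ is $\infty$-integrable.

Finally, $\|\psi_t\|_1=2b\dot\beta=2\eps\dot\beta$, while $\bp(0)=(1-s,s,0)$ and $\bp(1)=(1-s,0,s)$. The remaining assertions follow.
\end{proof}

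\begin{corollary}[Carleman criterion]\label{cor:carleman}
Let $M$ be connected. Suppose that every point of $M$ has a chart neighbourhood on which
\begin{equation}\label{eq:growth}
\|\partial_V\log\bp'(\xi)\|_l\le a(l)\,\|V\|\qquad\text{for all }l\ge1,
\end{equation}
where $a$ may depend on the neighbourhood and satisfies $\sum_n1/a(n)=\infty$. Then every lossless extension of $\bp'$ admits a Fisher--Neyman factorization.

Conversely, for every nondecreasing $a$ with $\sum_n1/a(n)<\infty$ there is a model on two points, with $M=\R$, which satisfies (\ref{eq:growth}) and has a lossless extension without such a factorization.
\end{corollary}

\begin{proof}
Let $\bp$ be lossless and $r:=r_{\xi_1}$. The set $\{\xi:p_\xi=q_\xi r\}$ is nonempty and closed. It is also open. Indeed, for a short segment starting in this set, Theorem \ref{thm:osgood} applies with $\eps=0$, and Lemma \ref{lem:carleman} forces $D(1)=0$. So the set is all of $M$.

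For the converse, Lemma \ref{lem:carleman} allows us to apply Proposition \ref{prop:sharp} with $\eps=0$ and a small $s>0$.
\end{proof}

\begin{remark}
The growth $a(l)=l\log(\e l)$ is admissible in Corollary \ref{cor:carleman}, whereas $l\log^2(\e l)$ is not. The canonical tensors of \cite{AJLS} satisfy $\tau^{2n}(V,\dots,V)=\|\phi'_V\|_{2n}^{2n}$ for the model $\bp'$. In these terms the criterion reads
\[
\sum_n\bigl(\sup\tau^{2n}(V,\dots,V)\bigr)^{-1/(2n)}=\infty ,
\]
with the supremum taken over the unit vectors in a chart neighbourhood. This gives the higher tensors a further statistical meaning, cf.\ \cite[Remark 4.4]{AJLS}. Each of them detects whether information is lost, and their growth gives the sharp moment criterion for the absence of loss to imply sufficiency in the classical sense.
\end{remark}

\end{document}
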